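\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[A short proof of the congruences for $d_7$]{A short proof of the congruences for 7-elongated partition diamonds modulo powers of 8}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sellers and Smoot proved that $8^\alpha$ divides $d_7(n)$ whenever $3n\equiv1\pmod{4^\alpha}$. We give a one-page proof that needs no modular functions and no machine computation. It rests on the fact that $(X+Y)^4\equiv X^4+Y^4\pmod 2$. The same argument shows that the modulus $8^\alpha$ is best possible, and it gives an infinite congruence family for $d_{8m-1}$ whenever $3\nmid m$.
\end{abstract}

\maketitle

\section{Introduction}

Put $f_k=\prod_{n\ge1}(1-q^{kn})$. The $k$-elongated plane partition diamonds of Andrews and Paule \cite{AP1,AP2} are counted by the coefficients of
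\[
D_k=\sum_{n\ge0}d_k(n)q^n=\frac{f_2^{\,k}}{f_1^{\,3k+1}}.
\]
We give a new proof of the following theorem.

\begin{theorem}[Sellers and Smoot \cite{SS}]\label{main}
If $n,\alpha\ge1$ and $3n\equiv1\pmod{4^\alpha}$, then $d_7(n)\equiv0\pmod{8^\alpha}$.
\end{theorem}

\subsection*{Previous work}
Da Silva, Hirschhorn and Sellers \cite{DHS} proved the case $\alpha=1$ by elementary dissections. In their concluding remarks they suggested that $d_7$ and $d_{15}$ have infinite families of congruences modulo powers of $2$, and they asked about $d_{2^j-1}$ in general. Baruah, Das and Talukdar \cite{BDT} used dissections to prove further congruences for $d_k$, $k\equiv7\pmod 8$, to fixed moduli up to $128$.

The only earlier proof of Theorem~\ref{main} that we know is that of Sellers and Smoot. It works with a Hauptmodul on $X_0(8)$. It uses a quartic modular equation, two inductions on $2$-adic valuations, and five computer-verified polynomial identities, of degrees $18$ to $32$ and with coefficients of up to $40$ digits. In \cite[\S6]{SS} they also report an unsuccessful search for an infinite family for any other fixed $k\equiv7\pmod 8$.

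\subsection*{What is new}
Section~\ref{sec:proof} contains the whole of our proof of Theorem~\ref{main}. Its only inputs are the classical product formulas for three theta series and Jacobi's quartic identity. As in \cite{SS}, we find a module that the relevant operator maps into $8$ times itself. The new point is to build this module from homogeneous Laurent polynomials in two theta series, with \emph{arbitrary} integer coefficients. There are then no recurrences, initial relations or valuation estimates to check. We dissect negative powers by the standard device of multiplying by conjugates; compare the dissections of the overpartition generating function in \cite{HS}.

Section~\ref{sec:more}, which is not needed for Theorem~\ref{main}, gives two by-products that are new as far as we know. Theorem~\ref{sharp} determines exactly when $d_7(n)/8^\alpha$ is odd. Theorem~\ref{general} and Corollary~\ref{cor} give infinite families for all $d_{8m-1}$ with $3\nmid m$. These include $d_{15}$ and every $d_{2^j-1}$ with $j\ge3$.

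\section{Proof of Theorem \ref{main}}\label{sec:proof}

We work in $\Z[[q]]$ with the theta series $\varphi(q)$, $\varphi(-q)$ and $\psi(q^2)$, which we call $a$, $b$ and $c$:
\begin{equation}\label{theta}
a=\sum_{n\in\Z}q^{n^2}=\frac{f_2^5}{f_1^2f_4^2},\qquad
b=\sum_{n\in\Z}(-1)^nq^{n^2}=\frac{f_1^2}{f_2},\qquad
c=\sum_{n\ge0}q^{n(n+1)}=\frac{f_4^2}{f_2}.
\end{equation}
For these product formulas, and for Jacobi's identity $a^4-b^4=16qc^4$, see \cite[Ch.~16, Entries 22 and 25(vii)]{B}. Put $u=a(q^4)$ and $v=2q\,c(q^4)$. Then
\begin{equation}\label{uv}
a=u+v,\qquad b=u-v,\qquad u^4-v^4=b(q^4)^4 .
\end{equation}
The first two equations separate even and odd $n$ in \eqref{theta}. The third is Jacobi's identity at $q^4$.

For $0\le j\le3$ define the linear operator $\Lambda_j$ by
\[
\Lambda_j\sum_{n\ge0}x_nq^n=\sum_{n\ge0}x_{4n+j}\,q^n .
\]
It satisfies $\Lambda_j\bigl(F(q^4)G(q)\bigr)=F(q)\,\Lambda_jG$. For $e\in\Z$, let $R_e$ be the set of finite $\Z$-linear combinations of the monomials
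\[
a^\mu b^\nu\qquad(\mu,\nu\in\Z,\quad \mu+\nu=e).
\]
Since $a$ and $b$ have constant term $1$, we have $R_e\subseteq\Z[[q]]$. Clearly $aR_e=bR_e=R_{e+1}$.

\begin{lemma}
We have $\Lambda_jR_e\subseteq(2c)^jR_{e-j}$. If $e\equiv1\pmod4$, then moreover $\Lambda_2R_e\subseteq8c^2R_{e-2}$.
\end{lemma}

\begin{proof}
Let $\mu+\nu=e$. Choose an integer $N\ge\max(0,-\mu,-\nu)$, put $E=e+4N$, and expand
\[
P(X,Y)=(X+Y)^{\mu+N}(X-Y)^{\nu+N}(X^2+Y^2)^N=\sum_{s=0}^{E}p_sX^{E-s}Y^s,\qquad p_s\in\Z .
\]
By \eqref{uv}, $a^\mu b^\nu=b(q^4)^{-4N}P(u,v)$. Each $u^{E-s}v^s$ is $q^s$ times a series in $q^4$, so $\Lambda_j$ keeps just the terms with $s=j+4t$. Since $v^4=a(q^4)^4-b(q^4)^4$, we get
\[
\Lambda_j(a^\mu b^\nu)=(2c)^j\,b^{-4N}\sum_t p_{j+4t}\,a^{E-j-4t}(a^4-b^4)^t\ \in\ (2c)^jR_{e-j}.
\]
If $e\equiv1\pmod4$, then also $E\equiv1\pmod 4$, and
\[
P\equiv(X+Y)^E\equiv(X+Y)(X^4+Y^4)^{(E-1)/4}\pmod2 .
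\]
So every $p_{2+4t}$ is even, which gives the extra factor $2$ when $j=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The least positive solution of $3n\equiv1\pmod{4^\alpha}$ is $\lambda_\alpha=(2\cdot4^\alpha+1)/3$. Put
\[
G_\alpha=\sum_{n\ge0}d_7(4^\alpha n+\lambda_\alpha)q^n .
\]
Since $\lambda_1=3$ and $\lambda_{\alpha+1}=\lambda_\alpha+2\cdot4^\alpha$, we have $G_1=\Lambda_3D_7$ and $G_{\alpha+1}=\Lambda_2G_\alpha$. Substituting the products in \eqref{theta} shows that
\[
D_7=\frac1{f_4^2\,ab^{12}},\qquad \frac{c^3}{f_1^2}=\frac{f_4^4}{ab^2},\qquad f_1^4c^2=f_4^4b^2 .
\]
As $-19\equiv1\pmod4$, the Lemma now gives
\begin{align*}
G_1\in\Lambda_3\bigl(f_4^{-2}R_{-13}\bigr)&\subseteq 8f_1^{-2}c^3R_{-16}=8f_4^4R_{-19},\\
\Lambda_2\bigl(f_4^{4}R_{-19}\bigr)&\subseteq 8f_1^{4}c^2R_{-21}=8f_4^4R_{-19}.
\end{align*}
By induction on $\alpha$,
\begin{equation}\label{member}
G_\alpha\in8^\alpha f_4^4R_{-19}\subseteq8^\alpha\,\Z[[q]]
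\end{equation}
for all $\alpha\ge1$. This is the theorem.
\end{proof}

\section{Two by-products}\label{sec:more}

\subsection*{The modulus is best possible}

\begin{theorem}\label{sharp}
For $\alpha\ge1$ and $n\ge0$, the integer $d_7(4^\alpha n+\lambda_\alpha)/8^\alpha$ is odd if and only if $n=8t(3t-1)$ for some $t\in\Z$.
\end{theorem}

\begin{proof}
By \eqref{member} we can write
\[
G_\alpha=8^\alpha f_4^4\sum_{\mu+\nu=-19}h_{\mu\nu}\,a^\mu b^\nu,\qquad h_{\mu\nu}\in\Z .
\]
Put $\varepsilon_\alpha=d_7(\lambda_\alpha)/8^\alpha$. Comparing constant terms gives $\varepsilon_\alpha=\sum h_{\mu\nu}$. We first show that $\varepsilon_\alpha$ is odd.

Modulo $q^4$ we have $f_4\equiv1$, $a\equiv1+2q$ and $b\equiv1-2q$. So $d_7(3)$ is the coefficient of $q^3$ in $(1+2q)^{-1}(1-2q)^{-12}$, whence $\varepsilon_1=364-78+12-1=297$. Next, $d_7(\lambda_{\alpha+1})$ is the coefficient of $q^2$ in $G_\alpha$. If $\mu+\nu=-19$, then $\mu-\nu$ is odd, and the coefficient of $q^2$ in $f_4^4a^\mu b^\nu$ is
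\[
2\bigl((\mu-\nu)^2-(\mu+\nu)\bigr)\equiv2(1+19)\equiv8\pmod{16}.
\]
Hence $\varepsilon_{\alpha+1}\equiv\varepsilon_\alpha\pmod2$, and every $\varepsilon_\alpha$ is odd.

Since $a\equiv b\equiv1\pmod2$, it follows that $G_\alpha/8^\alpha\equiv f_4^4\equiv f_{16}\pmod2$. By Euler's pentagonal number theorem, $f_{16}=\sum_{t\in\Z}(-1)^tq^{8t(3t-1)}$. The exponents in this sum are distinct, so the result follows.
\end{proof}

\subsection*{Other values of $k$}
Put $w(0)=0$, $w(1)=1$ and $w(2)=w(3)=3$.

\begin{theorem}\label{general}
Let $m,\alpha\ge1$ and $n\ge0$ satisfy $3n\equiv m\pmod{4^\alpha}$. Write $n=\sum_{i\ge0}j_i4^i$ with digits $0\le j_i\le3$. Then
\[
d_{8m-1}(n)\equiv0\pmod{2^{\,w(j_0)+\dots+w(j_{\alpha-1})}} .
\]
\end{theorem}

\begin{proof}
Put $g=f_4^2$, and let $M_r=g^rR_{1-16m-2r}\subseteq\Z[[q]]$ for $r\in\Z$. By \eqref{theta},
\[
f_1^2c=bg,\qquad abc^4=g^3,\qquad D_{8m-1}=g^{-m}a^{-m}b^{1-13m}\in M_{-m}.
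\]
Let $r=j+4t$ with $0\le j\le3$ and $t\in\Z$. Then
\[
f_1^{2r}c^j=(f_1^2c)^rc^{-4t}=a^tb^{r+t}g^{r-3t}.
\]
If $j=2$, then $r$ is even, so $1-16m-2r\equiv1\pmod4$. For every $j$ the Lemma therefore gives
\begin{equation}\label{step}
\Lambda_jM_r\subseteq2^{w(j)}f_1^{2r}c^jR_{1-16m-2r-j}=2^{w(j)}M_{r-3t}=2^{w(j)}M_{(r+3j)/4}.
\end{equation}

For $0\le i\le\alpha$, let $n_i$ be the least nonnegative residue of $n$ modulo $4^i$, and put $r_i=(3n_i-m)/4^i$. By hypothesis the $r_i$ are integers. We have $r_0=-m$, and $4r_{i+1}=r_i+3j_i$ for $i<\alpha$. In particular $r_i\equiv j_i\pmod4$ for $i<\alpha$. So we may apply \eqref{step} $\alpha$ times, and we obtain
\[
\sum_{s\ge0}d_{8m-1}(4^\alpha s+n_\alpha)q^s=\Lambda_{j_{\alpha-1}}\cdots\Lambda_{j_0}D_{8m-1}\in2^{\,w(j_0)+\dots+w(j_{\alpha-1})}M_{r_\alpha}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor}
Let $m,\ell,\alpha$ be positive integers with $m<4^\ell$ and $\alpha\ge\ell$. If $n\ge0$ and $3n\equiv m\pmod{4^\alpha}$, then $d_{8m-1}(n)$ is divisible by $8^{\alpha-\ell}$ when $m\equiv1\pmod3$, and by $2^{\alpha-\ell}$ when $m\equiv2\pmod3$.
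\end{corollary}

\begin{proof}
Keep the notation of the last proof, and let $\ell\le i<\alpha$. Then $-1<r_i<3$, so $j_i=r_i$. Also $r_i\equiv-m\pmod3$. Thus $j_i=2$ in the first case and $j_i=1$ in the second.
\end{proof}

For a given $m$ one can do better by reading off the digits $j_0,j_1,\dots$ in Theorem~\ref{general}. For $m=1$ they are $3,2,2,\dots$, which is Theorem~\ref{main} again. For $m=2$ they are $2,1,1,\dots$, and for $m=10$ they are $2,3,2,2,\dots$. Hence, for every $\alpha\ge1$,
\begin{align*}
3n\equiv2\pmod{4^\alpha}\quad&\Longrightarrow\quad d_{15}(n)\equiv0\pmod{2^{\alpha+2}},\\
3n\equiv10\pmod{4^\alpha}\quad&\Longrightarrow\quad d_{79}(n)\equiv0\pmod{8^{\alpha}}.
\end{align*}

\end{document}
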